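# A short proof of the Lecué–Mendelson lower bound for empirical risk minimization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lecué and Mendelson proved that if a target has several best approximations in a class, then a small perturbation of it forces empirical risk minimization to have excess risk at least of order $H\delta^2/\sqrt n$. Here $H$ is the Gaussian width of the excess losses of the minimizers, and $\delta$ is an oscillation radius. We give a short, self-contained proof of a slightly stronger statement, with explicit constants. Apart from the triangle, Jensen and Markov inequalities, the proof uses only the central limit theorem in $\mathbb R^d$.

## 1. Setting and results

Let $X,X_1,X_2,\dots$ be independent with law $\mu$ on $\Omega$. Let $g,g_1,g_2,\dots$ be standard Gaussian variables, independent of each other and of the $X$'s. Write $Pu=\mathbb Eu(X)$ and $P_nu=\frac1n\sum_{i\le n}u(X_i)$, and let $\|\cdot\|$ be the $L_2(\mu)$ norm.

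Let $F$ be a class of functions $\Omega\to[-1,1]$, and let $T:\Omega\to[-1,1]$ be the target. The minimizers of $\|f-T\|$ over $F$ are called *oracles*. Fix an oracle $f^*$. For $0\le\lambda\le1$, put $T_\lambda=(1-\lambda)T+\lambda f^*$ and define the excess losses
$$
L_f=(f-T)^2-(f^*-T)^2,\qquad L^\lambda_f=(f-T_\lambda)^2-(f^*-T_\lambda)^2 .
$$
Thus $PL_f\ge0$, with equality exactly for the oracles. An *empirical risk minimizer* (ERM) for $T_\lambda$ is a minimizer over $F$ of $P_n(f-T_\lambda)^2$, or equivalently of $P_nL^\lambda_f$.

Let $(G_u)_{u\in L_2(\mu)}$ be the centered Gaussian process with $\mathbb EG_uG_v=P(uv)$. For $A\subset L_2(\mu)$, let $H(A)=\mathbb E\sup_{u\in A}G_u$, understood as usual as the supremum of the expected maxima over finite subsets. Set
$$
Q=\{L_f: f\in F,\ PL_f=0\},\qquad H=H(Q),\qquad B_\delta=\{f\in F:\|f-f^*\|\le\delta\},
$$
$$
\operatorname{osc}_n(\delta)=\frac1{\sqrt n}\,\mathbb E\sup_{f\in B_\delta}\Big|\sum_{i=1}^n g_i\,(f-f^*)(X_i)\Big| .
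$$
As in [LM], suprema over subsets of $F$ are assumed to be measurable. This is automatic for countable $F$.

### Previous results

Mendelson [M] showed that if there are oracles with different loss functions, then ERM has excess risk at least $c/\sqrt n$, with constant probability, for a suitable perturbation of $T$. His constant $c$ depends on the problem but does not reflect the size of the set of oracles. Lecué and Mendelson sharpened this as follows.

**Theorem A** ([LM, Theorem 1.1]). *There are absolute constants $C_1,C_2,C_2'>0$ with the following property. Let $F$ and $T$ be as above, with $F$ $\mu$-pre-Gaussian, and put $\lambda_n=C_2H/\sqrt n$. There is an integer $N$ such that, if $\operatorname{osc}_n(\delta)\le C_2H/\sqrt n$ for all $n\ge N$, then for every $n\ge N$, with probability at least $C_1$, the ERM $\hat f$ for $T_{\lambda_n}$ satisfies*
$$
PL^{\lambda_n}_{\hat f}\ \ge\ C_2'\,\frac{H}{\sqrt n}\,\delta^2\,\|T-f^*\| .
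$$

In [LM], where constants may change from line to line, both $C_2$ and $C_2'$ are written $C_2$. They have to be allowed to differ; see Remark 2.

The proof in [LM] is the simplest previous proof I know of. It uses the central limit theorem, Gaussian concentration, and two results quoted from [M]. One is a convexity estimate for the perturbed risk. The other is a comparison inequality based on symmetrization and Slepian's lemma.

### What is new

The main contribution is the proof in Section 2. It gives the following statement.

**Theorem 1.** *Suppose that $H<\infty$, and put $\lambda_n=H/(1000\sqrt n)$. There is an integer $N$, depending only on $Q$ and $\mu$, with the following property. If $n\ge N$ and $\delta>0$ satisfy*
$$
\operatorname{osc}_n(\delta)\le H/1000,
$$
*then, with probability at least $1/10$, every ERM $\hat f$ for $T_{\lambda_n}$ satisfies*
$$
PL^{\lambda_n}_{\hat f}\ \ge\ \lambda_n\delta^2=\frac{H\,\delta^2}{1000\sqrt n}.
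$$

Theorem 1 implies Theorem A with $C_1=1/10$, $C_2=1/1000$ and $C_2'=1/2000$, because $H/\sqrt n\le H$ and $\|T-f^*\|\le2$. The condition $H<\infty$ is implicit in Theorem A and follows from pre-Gaussianity (Remark 1).

Theorem 1 is stronger in two ways. First, the factor $\|T-f^*\|$ is gone. Second, the oscillation only has to be a small multiple of $H$, rather than of $H/\sqrt n$, and only at the sample size under consideration. The scale $H$ is also the one used inside the proof in [LM, (2.1)]. So Theorem 1 covers that version of their result as well as the printed one.

## 2. The proof

We need one identity and two short lemmas.

Since $f^*-T_\lambda=(1-\lambda)(f^*-T)$, expanding the square gives
$$
L_f^\lambda=(f-f^*)^2+2(1-\lambda)(f-f^*)(f^*-T).
$$
The case $\lambda=0$ is $L_f$. Therefore, pointwise on $\Omega$,
$$
L^\lambda_f=(1-\lambda)L_f+\lambda\,(f-f^*)^2. \tag{1}
$$

**Lemma 2.** *Let $G$ be a centered Gaussian vector in $\mathbb R^d$, let $|\cdot|$ be a norm, and suppose $m=\mathbb E|G|>0$. Then for $t\ge0$,*
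$$
\Pr(|G|\le t)\le\sqrt2-1+t/m .
$$

*Proof.* Let $G'$ be an independent copy of $G$. Then
$$
|G|-t+|G'|\,\mathbf 1_{\{|G|\le t\}}\ \le\ \max(|G|,|G'|)\ \le\ \tfrac12\big(|G+G'|+|G-G'|\big).
$$
For the first inequality, consider the cases $|G|\le t$ and $|G|>t$. The second is the triangle inequality. Both $G+G'$ and $G-G'$ have the law of $\sqrt2\,G$. Taking expectations gives $m-t+m\Pr(|G|\le t)\le\sqrt2\,m$. ∎

**Lemma 3.** *For every nonempty $B\subset F$,*
$$
\mathbb E\sup_{f\in B}\sum_{i=1}^n\big(PL_f-L_f(X_i)\big)\ \le\ \mathbb E\sup_{f\in B}\sum_{i=1}^n 11\,g_i\,(f-f^*)(X_i).
$$

*Proof.* Replace the summands on the left by those on the right one at a time, conditioning on the other $n-1$ summands. It then suffices to prove, for every bounded family of reals $(a_f)_{f\in B}$, that
$$
\mathbb E\,\Phi(\mathbb Eu-u)\le\mathbb E\,\Phi(11gh),
$$
where $\Phi(v)=\sup_{f\in B}(a_f+v_f)$, $u_f=L_f(X)$ and $h_f=(f-f^*)(X)$. Put
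$$
\Psi(v)=\tfrac12\big(\Phi(v)+\Phi(-v)\big)=\tfrac12\sup_{f,f'\in B}\big(a_f+a_{f'}+|v_f-v_{f'}|\big).
$$
The absolute value may be inserted because $f$ and $f'$ can be interchanged.

Since $L_f-L_{f'}=(f-f')(f+f'-2T)$, we have $|u_f-u_{f'}|\le4|h_f-h_{f'}|$. Hence $\Psi(2u)\le\Psi(\kappa h)$ for $\kappa=11\,\mathbb E|g|=11\sqrt{2/\pi}>8$. Thus
$$
\begin{aligned}
\mathbb E\Phi(\mathbb Eu-u)&\le\tfrac12\Phi(2\mathbb Eu)+\tfrac12\mathbb E\Phi(-2u)\le\mathbb E\Psi(2u)\\
&\le\mathbb E\Psi(\kappa h)\le\mathbb E\Psi(11|g|h)=\mathbb E\Phi(11gh).
\end{aligned}
$$
The first inequality is convexity of $\Phi$. The second and fourth are Jensen's inequality in the form $\sup\mathbb E\le\mathbb E\sup$. The final equality is the symmetry of $g$. ∎

**Proof of Theorem 1.** If $H=0$, the claim is $PL_{\hat f}\ge0$, which is true. Assume $H>0$, and write $Z_f=\sqrt n\,P_nL_f$.

*Some oracle does well on the sample.* Choose a finite set $V$ of oracles such that the vector $G=(G_{L_f})_{f\in V}$ satisfies $\mathbb E|G|_\infty\ge 3H/4$. By the symmetry of $G$ and Lemma 2,
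$$
\Pr\Big(\min_{f\in V}G_{L_f}<-\frac H8\Big)\ \ge\ \frac12\Pr\Big(|G|_\infty>\frac H8\Big)\ \ge\ \frac12\Big(2-\sqrt2-\frac16\Big)\ >\ \frac15 .
$$
Since $PL_f=0$ on $V$, the central limit theorem shows that $(Z_f)_{f\in V}$ converges in law to $G$. The set $\{x:\min_f x_f<-H/8\}$ is open. Hence there is $N\ge H^2$, depending only on $Q$ and $\mu$, such that for $n\ge N$,
$$
\Pr\big(Z_{f_0}<-H/8\ \text{ for some } f_0\in V\big)\ge1/5. \tag{2}
$$

*No function near $f^*$ does as well.* The variable $S=\sup_{f\in B_\delta}(-Z_f)$ is nonnegative, because $Z_{f^*}=0$. Since $PL_f\ge0$, Lemma 3 gives $\mathbb ES\le11\operatorname{osc}_n(\delta)\le 11H/1000$. By Markov's inequality,
$$
\Pr\big(Z_f\ge-H/9\ \text{ for all } f\in B_\delta\big)\ge 9/10. \tag{3}
$$

*Conclusion.* With probability at least $1/10$, the events in (2) and (3) both occur. Write $\lambda=\lambda_n$, and note that $\lambda\le1/2$ because $n\ge H^2$. By (1) and the bound $(f_0-f^*)^2\le4$, every $f\in B_\delta$ then satisfies
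$$
\sqrt n\,\big(P_nL^\lambda_f-P_nL^\lambda_{f_0}\big)\ \ge\ (1-\lambda)(Z_f-Z_{f_0})-4\lambda\sqrt n\ \ge\ \frac H{144}-\frac H{250}\ >\ 0. \tag{4}
$$
So no ERM $\hat f$ lies in $B_\delta$. Using (1) again, together with $PL_{\hat f}\ge0$,
$$
PL^\lambda_{\hat f}\ \ge\ \lambda\|\hat f-f^*\|^2\ \ge\ \lambda\delta^2. \qquad\blacksquare
$$

## 3. Comparison with the earlier proof, and credit

The perturbation $T_\lambda$ and the plan of letting other oracles compete with a neighborhood of $f^*$ come from [M] and [LM]. The use of the central limit theorem on a finite set of oracles comes from [LM]. The simplifications are as follows.

| Task | In [LM] | Here |
|---|---|---|
| Bound the perturbed excess risk from below | Theorem 2.1, quoted from [M] | Apply $P$ to (1) |
| Pass from $T$ to $T_\lambda$ on the sample | A separate Lipschitz estimate | Apply $P_n$ to (1) |
| Show that a Gaussian maximum is often large | Gaussian concentration, a bound on the largest variance in terms of the expected maximum, and a truncation into three ranges | One pointwise inequality for two copies (Lemma 2) |
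| Control the process near $f^*$ | Lemma 2.3, quoted from [M] and based on symmetrization and Slepian's lemma | One convexity inequality for a single observation (Lemma 3) |
| Localize | Level sets of the perturbed risk are placed inside balls, and the level is tuned | Not needed: (2) and (3) do not involve $\lambda$ |

The proof in [LM] also invokes the Donsker property, to ensure that an admissible $\delta$ exists. Theorems A and 1 both take such a $\delta$ as a hypothesis.

Inequalities of the type in Lemmas 2 and 3 are classical, and I claim no novelty for them as statements. The use of $G\pm G'$ in Lemma 2 is Fernique's rotation idea [F]. Here it is applied once, in expectation, with no iteration. Connections between small-ball estimates and extremes of independent copies are studied in [HKL+].

Lemma 3 merges the usual symmetrization, contraction and Rademacher-to-Gaussian steps into one Lindeberg-type replacement. The formula for $\Psi$ is the two-point argument behind the contraction principle [LT, Theorem 4.12], in the form used by Meir and Zhang [MZ].

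## 4. Remarks on the statement

None of these remarks is used in the proof of Theorem 1.

**Remark 1 (pre-Gaussian classes have $H<\infty$).** Apply Lemma 3 to a finite set $V$ of oracles, divide by $\sqrt n$, and let $n\to\infty$. Both maxima converge in law by the central limit theorem. They are bounded in $L_2$, so their expectations converge too. This gives
$$
\mathbb E\max_{f\in V}G_{L_f}\le11\,\mathbb E\max_{f\in V}(G_f-G_{f^*})\le 11H(F).
$$
Hence $H\le11H(F)$, and $H(F)$ is finite for a bounded pre-Gaussian class.

**Remark 2 (the bound $\lambda_n\delta^2$ is sharp).** Let $\mu$ be uniform on $\{1,2\}$, let $T\equiv-1$, and let
$$
F=\{1-\varepsilon\mathbf 1_{\{1\}},\ 1-\varepsilon\mathbf 1_{\{2\}}\},\qquad 0<\varepsilon<1.
$$
Both functions are oracles, their distance is $\varepsilon$, and $H>0$. Every $\delta<\varepsilon$ has $\operatorname{osc}_n(\delta)=0$. By (1), the excess risk for $T_{\lambda_n}$ never exceeds $\lambda_n\varepsilon^2$. So the bound $\lambda_n\delta^2$ cannot be multiplied by any constant larger than $1$.

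In this example $\|T-f^*\|\ge2-\varepsilon$. Letting $\delta\uparrow\varepsilon$ and then $\varepsilon\downarrow0$ shows that Theorem A requires $C_2'\le C_2/2$. Our constants attain this ratio.

**Remark 3 ($N$ must depend on $T$).** The threshold is written $N(F)$ in [LM], but in their proof, as here, it depends on $Q$. This is unavoidable. Let $F$ consist of the constants $f^*=1$ and $-1$. Let $T$ take each of the values $\pm1$ with probability $p/2$, and be $0$ otherwise. Then $H>0$ and $\operatorname{osc}_n(1)=0$. With probability $(1-p)^n$, all observed values of $T_{\lambda_n}$ equal $\lambda_n>0$, and ERM returns $f^*$. For fixed $n$, this probability tends to $1$ as $p\to0$.

**Remark 4 (approximate minimizers).** The gap in (4) exceeds $H/400$. So Theorem 1 holds for every $\hat f\in F$ whose empirical risk is within $H/(400\sqrt n)$ of the infimum, whether or not the infimum is attained.
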